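\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak}
\begin{document}

\begin{center}
{\large\bf A renormalized interpolation approach to nonextensive\\
quantum systems and their exact thermodynamic limit}

\medskip
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
Hasegawa's interpolation approximation (IA) to the generalized Bose-Einstein and Fermi-Dirac distributions is correct to first order in $q-1$ at fixed system size. We show that its error is governed by $(q-1)C$, where $C$ is the total heat capacity. Replacing $q$ by $q^*$, with $1/(q^*-1)=1/(q-1)-C$, removes this defect: under stated conditions on the spectrum, the error becomes $O[(q^*-1)^2]$ uniformly in the size. We also obtain the exact thermodynamic limit of interacting systems with $N_a$ sites. For $q<1$ it is the Boltzmann-Gibbs one at the same temperature. For fixed $q>1$, bulk observables keep their ground-state values. For $q-1=\lambda/N_a$, a double-tangent construction interpolates between the two. The results are applied to (1) black-body radiation, (2) Bose-Einstein condensation, (3) BCS superconductivity and (4) itinerant-electron ferromagnetism. The shifts of the Stefan-Boltzmann constant and of the critical temperatures predicted by the IA do not survive in the bulk.
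\end{abstract}

\noindent{\it PACS No.}: 05.30.-d, 05.70.Ce, 74.20.Fg, 75.10.Lp

\noindent{\it Keywords}: nonextensive quantum statistics, interpolation approximation, equivalence of ensembles, critical temperature

\section{Introduction}

Applications of the Tsallis statistics \cite{Tsallis} to quantum systems rest on generalized Bose-Einstein and Fermi-Dirac distributions ($q$-BED and $q$-FDD). These have been calculated by (i) the asymptotic approach \cite{AA}, (ii) the factorization approximation (FA) \cite{FA}, (iii) the exact approach (EA) \cite{EA,H1}, which leads to self-consistent integral equations, and (iv) the interpolation approximation (IA) \cite{H1}. The IA has a closed form and, unlike the FA, agrees with the EA to first order in $q-1$. With it Hasegawa \cite{H2} obtained a $q$-dependent Stefan-Boltzmann constant and $q$-dependent critical temperatures for Bose-Einstein condensation (BEC), superconductivity and ferromagnetism. Neither the IA nor the FA depends on the size of the system, and size-independent distributions remain in use \cite{Gonzalez}.

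Several studies suggest that the size matters. Mart\'{\i}nez {\it et al.} \cite{Martinez2} reduced the EA for black-body radiation with $q<1$ to an implicit series, which they solved numerically. For classical systems with a constant heat capacity $C$, Davis \cite{Davis} and Suyari \cite{Suyari} found that the relative variance of the inverse temperature is $(q-1)/[1-(q-1)C]$. Parvan and Bir\'o \cite{Parvan} discussed the thermodynamic limit, including the scaling in which $1/(q-1)$ is extensive. Giudice {\it et al.} \cite{Giudice} argued that the R\'enyi ensemble, which is the EA with $q<1$, is locally equivalent to the Boltzmann-Gibbs (BG) ensemble. Their argument assumes a Gaussian density of states, and they left general local Hamiltonians as an expectation. The rigorous results of Naudts \cite{Naudts} concern the existence of equilibrium states at fixed size.

We go beyond these works with three results.
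\begin{enumerate}
\item The IA with a renormalized index reproduces the exact $q$-BED and $q$-FDD, with an error bound that is uniform in the size.
\item For $q<1$ and any Hamiltonian, the exact state is bounded by an explicit multiple of the BG state at the same temperature. This gives the equivalence expected in Ref.~\cite{Giudice}, with no assumption on the density of states.
\item The exact thermodynamic limit is determined for every limiting value of $N_a(q-1)$, where $N_a$ is the number of sites.
\end{enumerate}

These are derived in Sec.~2. Sections 3--6 take up the four subjects of Ref.~\cite{H2} in turn. Section 7 compares the methods and states the limits of our analysis, and Sec.~8 concludes. We set $k_B=1$.

\section{Generalized quantal distributions}

\subsection{The exact approach}

Let $K=H-\mu N$ have the lowest eigenvalue $K_0$, and let $\Xi(u)=\Tr e^{-uK}$ be finite for $u>0$. The BG state is $P_1=e^{-\beta K}/\Xi(\beta)$, with averages $\av{\cdot}_1$. We put
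\begin{equation}
\nu=\frac{1}{|q-1|},\qquad C=C(T)=\beta^2\left(\av{K^2}_1-\av{K}_1^2\right).
\end{equation}
Thus $C$ is the BG heat capacity of the whole system at fixed $\mu$.

As in Refs.~\cite{H1,H2}, we use optimal Lagrange multipliers \cite{Martinez1}, and $T=1/\beta$ is the physical temperature. With $Y_\kappa=1+(q-1)\beta(K-\kappa)$, averages are taken in the state
\begin{equation}
P_q=\frac{Y_{K_q}^{q/(1-q)}}{X_q},\qquad X_q=\Tr Y_{K_q}^{1/(1-q)},
\end{equation}
subject to $\Tr P_q=1$ and $K_q=\Tr P_qK$. For $q<1$, negative eigenvalues of $Y_\kappa$ are cut off. For $q>1$, $Y_\kappa$ must be positive, as the integral representation of the EA requires. The grand potential is $\Omega_q=K_q-T\ln X_q$.

Define $\Phi(\kappa)=e^{-\beta\kappa}\,\Tr Y_\kappa^{1/(1-q)}$. Since
\[
\Phi'(\kappa)=(1-q)\beta^2e^{-\beta\kappa}\,\Tr\{Y_\kappa^{q/(1-q)}(K-\kappa)\},
\]
the self-consistent solutions are the stationary points of $\Phi$, and $e^{-\beta\Omega_q}=\Phi(K_q)$. For $q>1$ and a convergent trace, $\ln\Phi$ is strictly convex and diverges at both ends of its domain. The solution is then unique and minimizes $\Phi$. For $q<1$ there may be several solutions. We always take an equilibrium one, with the lowest $\Omega_q$, which is a global maximum of $\Phi$.

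\head{Variational principle}

With the R\'enyi entropy $S_\alpha(P)=(1-\alpha)^{-1}\ln\Tr P^\alpha$, one has the known relation (cf.\ Ref.~\cite{Giudice})
\begin{equation}
-\beta\Omega_q=\max_P\,[S_{1/q}(P)-\beta\,\Tr PK].
\label{var}
\end{equation}
For $q<1$, take $\kappa=\Tr PK$. H\"older's inequality gives
$1\le(\Tr P^{1/q})^q(\Tr Y_\kappa^{1/(1-q)})^{1-q}$, so the bracket is at most $\ln\Phi(\kappa)$. For $q>1$, the reverse H\"older inequality gives
$(\Tr P^{1/q})^qX_q^{1-q}\le\Tr PY_{K_q}$, and we apply $\ln y\le y-1$. In both cases $P_q$ attains the bound.

Hence $-\beta\Omega_q$ is nondecreasing in $q$. It is also convex in any parameter entering $\beta K$ linearly, and the corresponding average in $P_q$ is a subgradient.

\head{A probabilistic form for $q<1$}

Let $g_\nu(y)=y^{\nu-1}e^{-y}/\Gamma(\nu)$ for $y>0$, and zero otherwise. Put $h(a)=\av{g_{\nu+1}(a-\beta K)}_1$. Substitution gives
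\begin{equation}
\Phi(\kappa)=\frac{\Xi(\beta)\,h(\beta\kappa+\nu)}{g_{\nu+1}(\nu)},\qquad
P_q=\frac{g_\nu(a-\beta K)}{h(a)}\,P_1,
\label{prob}
\end{equation}
where from now on $a=\beta K_q-1/(q-1)$. This is a form of the finite-bath picture \cite{Plastino}.

The function $h$ is the probability density of the sum of $\beta K$ and an independent gamma variable. It is continuously differentiable and vanishes at infinity, and $a$ is its maximum point. Among densities of a given variance, the uniform one has the lowest maximum. Therefore
\begin{equation}
h(a)\ge\frac{1}{\sqrt{12}\,s},\qquad s^2=C+\nu+1.
\label{mode}
\end{equation}

\subsection{The renormalized interpolation approximation}

For an ideal gas, $\beta(K-K_0)=\sum_kx_kn_k$ with $x_k=\beta|\epsilon_k-\mu|$. For fermion levels below $\mu$, $n_k$ counts holes. Let $f(x)=1/(e^x\mp1)$, with the upper sign for bosons. The integral representation of the EA \cite{EA,H1} for a mode with $x_k=x$ reads
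\begin{gather}
f_q^{EA}(x)=\av{F(v)}_w,\qquad F(v)=vf(xv),\qquad \av{v}_w=1,
\label{rep}\\
w(v)=v^{\frac{1}{q-1}-1}e^{a(v-1)}\,\frac{\Xi(\beta v)}{\Xi(\beta)}.
\end{gather}
Here $\av{\cdot}_w$ is the normalized integral with weight $w$, along $v>0$ for $q>1$ and along $v=1+it$ for $q<1$. The condition $\av{v}_w=1$ is $\Tr P_q=1$. The IA is the special case $\Xi=1$, $K_q=0$:
\begin{equation}
f_q^{IA}(x)=\sum_{j=1}^\infty(\pm1)^{j-1}\,[1+(q-1)jx]_+^{q/(1-q)}.
\end{equation}

We define the renormalized IA as $f^{IA}_{q^*}$, where
\begin{equation}
q^*-1=\frac{q-1}{1-(q-1)C}.
\label{qstar}
\end{equation}
This is the combination found for constant $C$ in Refs.~\cite{Davis,Suyari}. It needs no self-consistent calculation.

To state the error for $q<1$, we introduce the positive measure
\[
d\Pi(y)=
\begin{cases}
\sum_k\sum_{j\ge1}j^{-1}e^{-jx_k}\,\delta(y-jx_k)\,dy&\text{for bosons},\\
\sum_kf(x_k)[1-f(x_k)]\,\delta(y-x_k)\,dy&\text{for fermions},
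\end{cases}
\]
for which $C=\int y^2d\Pi$. Choose $\Lambda\ge1$ with $\int y^4d\Pi\le\Lambda s^2$, and put $t_0=\Lambda^{-1/2}$ and
\begin{equation}
D(t)=\int(1-\cos ty)\,d\Pi,\qquad
R=s\int_{|t|>t_0}\frac{e^{-D(t)}\,dt}{(1+t^2)^{\nu/2}}.
\end{equation}
The number $R$ accounts for commensurate levels. In Sec.~3 we show that $R=O[(q^*-1)^2]$ for photons and for tight-binding electrons.

\head{Result 1}

{\it (a) For $0<q<1$, with a constant depending only on $\Lambda$,}
\begin{equation}
|f_q^{EA}(x)-f_{q^*}^{IA}(x)|\le{\rm const}\cdot(1+x)^4f(x)\,[(q^*-1)^2+R].
\label{R1a}
\end{equation}
{\it (b) For $1<q\le2$, finitely many modes, and $(q-1)\sup_TC(T)\le\theta<1$, with a constant depending only on $\theta$,}
\begin{equation}
|f_q^{EA}(x)-f_{q^*}^{IA}(x)|\le{\rm const}\cdot(q^*-1)^2.
\label{R1b}
\end{equation}
{\it Within the same errors, both distributions equal}
\begin{equation}
f(x)+(q^*-1)\varphi(x),\qquad \varphi(x)=xf'(x)+\tfrac12x^2f''(x).
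\label{exp}
\end{equation}

For $q<1$ and $C\gg\nu$, Eq.~(\ref{exp}) has the form of the familiar $1/C$ correction between ensembles \cite{LPV}.

In the derivations we write $z=v-1$ and note that $F''(1)=2\varphi(x)$. The function $b(y)=yf(y)$ is analytic on the sector $|\arg y|\le\pi/4$, including $y=0$, and its derivatives there are $O[(1+|y|)e^{-{\rm Re}\,y}]$. Thus in this sector
\begin{equation}
F^{(j)}(v)=x^{j-1}b^{(j)}(xv)=O[x^{j-1}(1+x|v|)e^{-x\,{\rm Re}\,v}],\qquad1\le j\le4.
\label{Fj}
\end{equation}

\head{Derivation for $q<1$}

Here $z=it$. We first note that $|\Xi(\beta v)/\Xi(\beta)|\le e^{-D(t)}$. For bosons this is an equality. For fermions it follows from
$|1-f+fe^{-itx}|^2=1-2f(1-f)(1-\cos tx)$.

For $|t|\le t_0$ we have $D(t)\ge Ct^2/2-s^2t^2/24$ and $\ln(1+t^2)\ge2t^2/3$, so $|w|\le e^{-s^2t^2/4}$. Fourier inversion and Eq.~(\ref{mode}) give $\int w\,dt=2\pi h(a)\ge1/s$. The truncated moments
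\[
M_j=\int_{-t_0}^{t_0}z^jw\,dt\Big/\int_{-\infty}^{\infty}w\,dt
\]
are therefore $O(s^{-j})$, even with absolute values in the numerator. The identities $\av{1}_w=1$ and $\av{z}_w=0$ give $|M_0-1|\le R$ and $|M_1|\le R$.

For $|t|\le1$, the third and fourth derivatives of $\ln\Xi(\beta v)$ are, mode by mode, $O[\int(y^3+y^4)d\Pi]=O(s^2)$. Hence
\[
w'/w=d_0+s^2z+d_2z^2+O(s^2|z|^3),\qquad d_2=O(s^2),
\]
where $d_0$ contains the unknown $K_q$. We integrate $(z^jw)'$ over $|t|\le t_0$. The boundary terms are exponentially small in $s^2$, and we obtain
\begin{equation}
jM_{j-1}+d_0M_j+s^2M_{j+1}+d_2M_{j+2}=O(s^{-j-1}).
\end{equation}
Suppose $R\le1/2$. The equations for $j=0$, $2$ and $1$ give in turn
\[
d_0=O(1+s^2R),\quad s^2M_3=O(s^{-2}+R),\quad
s^2M_2=-1+O(s^{-2}+R+s^2R^2).
\]
Since $q^*-1=-1/(s^2-1)$, it follows that
\begin{equation}
M_2=q^*-1+O(s^{-4}+R),\qquad M_3=O(s^{-4}+R).
\label{mom}
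\end{equation}
For $R>1/2$, Eq.~(\ref{mom}) is trivial.

On $|t|\le t_0$ we expand $F(v)-F(1)$ to third order and use Eqs.~(\ref{Fj}) and (\ref{mom}). On $|t|>t_0$ we use
\[
|wF|\le2f(x)(1+t^2)^{-\nu/2}e^{-D(t)}.
\]
For bosons this holds because $|f(xv)|\le f(x)$. For fermions the denominator of $f(xv)$ cancels the factor of the same mode in $\Xi$, and omitting one mode lowers $D$ by at most $1/2$. The outer region thus contributes $O[f(x)R]$. This proves Eq.~(\ref{exp}) for $f_q^{EA}$.

For $f^{IA}_{q^*}$ we repeat the argument with $\Xi=1$ and with $\nu$ replaced by $\nu+C$. In the outer region we now use $f(xv)=O[|v|f(x)]$. For fermions with $x\le1$, this holds because $|e^{xv}+1|\ge1$ when $x|t|\le\pi/2$, and $|e^{xv}+1|\ge x>\pi/(2|t|)$ otherwise. In the other cases $|f(xv)|\le1/(e^x-1)$ suffices. If $\nu+C\ge3$, the outer contribution is then $O[f(x)s^{-4}]$. If $\nu+C<3$, then $f^{IA}_{q^*}$ vanishes for $x\ge3$ and is $O[f(x)]$, so the estimate is trivial. This proves Eq.~(\ref{R1a}).

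\head{Derivation for $q>1$}

Now $w$ is positive. We compare it with the gamma density $w_0\propto v^{n-1}e^{-nv}$, where $n=(1-\theta)\nu$, which also has mean one. We have
\[
[\ln(w/w_0)]''=[C(T/v)-\theta\nu]/v^2\le0.
\]
The normalized $w$ therefore exceeds $w_0$ only on an interval. Subtracting from a convex function its chord over that interval shows that its $w$ average is at most its $w_0$ average, a standard comparison \cite{Whitt}. Hence $\av{|z|^j}_w=O(\nu^{-j/2})$.

Put $\Psi=-(vw)'/w$. Then $(\Psi/v)'=[\nu-C(T/v)]/v^2$, so
\[
\Psi(v)=d_0v+z\,[\nu-C-\delta(v)].
\]
Here $d_0$ is a constant, and $\delta(v)$ is the mean of $C(T/v')-C$ over $v'$ between $1$ and $v$, with weight $v'^{-2}$.

On $1/2\le v\le3/2$, the first two $v$ derivatives of $C(T/v)=-\sum_k(x_kv)^2f'(x_kv)$ are, term by term, $O[C(4T)]=O(\nu)$. Also $|\delta|\le\nu$ everywhere. So for all $v>0$,
\[
\delta=O(\nu|z|),\qquad \delta=\delta_1z+O(\nu z^2),\qquad\delta_1=O(\nu).
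\]

Integration by parts gives $j\av{vz^{j-1}}_w=\av{z^j\Psi}_w$. Write $M_j=\av{z^j}_w$, so that $M_1=0$. For $j=0$ we get $d_0=\av{z\delta}_w=O(1)$. For $j=2$ and $j=1$ we get
\begin{align*}
(\nu-C)M_3&=2M_2-d_0(M_2+M_3)+\av{z^3\delta}_w=O(\nu^{-1}),\\
(\nu-C)M_2&=1-d_0M_2+\av{z^2\delta}_w=1+O(\nu^{-1}).
\end{align*}
Thus $M_3=O(\nu^{-2})$ and $M_2=q^*-1+O(\nu^{-2})$.

The remainder of the third-order expansion of $F$ is $O(z^4)$, uniformly in $x$. For $v\ge1/2$ this follows from Eq.~(\ref{Fj}) with $j=4$. For $v<1/2$ it holds because $F(v)-F(1)$ and the Taylor coefficients are bounded. This gives Eq.~(\ref{exp}) for $f^{EA}_q$. The same expansion applies to $f^{IA}_{q^*}$, whose weight is the gamma density with mean one and variance $q^*-1$. This proves Eq.~(\ref{R1b}).

\subsection{Interacting systems}

We now allow an arbitrary Hamiltonian.

\head{Result 2}

{\it For $0<q<1$, with $Q=6\sqrt{1+(1-q)C}$,}
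\begin{equation}
P_q\le Q\,P_1,\qquad 0\le\Omega_q-\Omega_1\le T\ln Q.
\label{R2}
\end{equation}
{\it For $q>1$,}
\begin{equation}
0\le K_q-K_0<T/(q-1).
\label{freeze}
\end{equation}

Equation (\ref{freeze}) just restates that $Y_{K_q}$ is positive in the ground state.

For Eq.~(\ref{R2}), note that $g_\nu$ is a convolution of $g_1$ with a probability density, so $g_\nu\le1$. Stirling's bound gives $g_\nu^2\le1/[2\pi(\nu-1)]$. Together they yield $(\nu+1)g_\nu^2\le3$, and Eq.~(\ref{mode}) gives $g_\nu/h(a)\le6s/\sqrt{\nu+1}\le Q$. Also $h(a)\le g_{\nu+1}(\nu)\le\max g_\nu$. Both claims now follow from Eq.~(\ref{prob}).

Bounding an ensemble centered at the most probable energy by a multiple of the BG state is a known device for the microcanonical ensemble \cite{Tasaki}. Here the equilibrium condition itself makes that choice.

\subsection{The thermodynamic limit}

Consider systems with $N_a$ sites, $\|K\|=O(N_a)$ and a Hilbert space of dimension $e^{O(N_a)}$. We assume only that the BG limit $p(u)=\lim N_a^{-1}\ln\Xi(u)$ exists for $u>0$, also when a source $-B\hat O$ with $\|\hat O\|=O(N_a)$ is added to $K$. Let $q>0$ depend on $N_a$ so that
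\[
N_a(q-1)\to\lambda\in[-\infty,\infty].
\]
Fixed $q<1$ and fixed $q>1$ correspond to $\lambda=-\infty$ and $\lambda=\infty$.

\head{Result 3}

{\it For $\lambda<\infty$, the limit $p_\lambda(\beta)=-\lim\beta\Omega_q/N_a$ exists and is}
\begin{equation}
p_\lambda(\beta)=
\begin{cases}
p(\beta)&\text{for }\lambda\le0,\\
\overline G(\beta)-\lambda^{-1}\ln\beta&\text{for }0<\lambda<\infty,
\end{cases}
\label{R3}
\end{equation}
{\it where $\overline G$ is the concave envelope of $G(u)=p(u)+\lambda^{-1}\ln u$. The averages of $K/N_a$ and $\hat O/N_a$ tend to $-\partial p_\lambda/\partial\beta$ and $T\partial p_\lambda/\partial B$. For $\lambda=\infty$ they tend to $e_0=\lim K_0/N_a$ and $-\partial e_0/\partial B$. Each statement holds wherever the derivative exists.}

\medskip
For $q<1$, Eq.~(\ref{R3}) follows from Eq.~(\ref{R2}), because $C\le\beta^2\|K\|^2$ makes $\ln Q=O(\ln N_a)$.

For $0<\lambda<\infty$ we shift $K$ so that $K_0=0$, which only adds a linear function to $G$. Then $1\le\Xi\le e^{O(N_a)}$. With $\beta\kappa=\nu-N_a\gamma$ and $\gamma>0$,
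\[
\Phi=\frac{\nu^\nu e^{-\nu}}{\Gamma(\nu)}\int_0^\infty v^{\nu-1}e^{-N_a\gamma(v-1)}\,\Xi(\beta v)\,dv.
\]
The prefactor is $e^{o(N_a)}$, and $N_a^{-1}\ln\Xi$ converges locally uniformly by convexity. Laplace's method gives
\[
N_a^{-1}\ln\Phi\to J(\gamma)=\max_{v>0}\,[p(\beta v)+\lambda^{-1}\ln v-\gamma(v-1)].
\]
These functions are convex in $\gamma$, and $J$ diverges as $\gamma\to0$ and as $\gamma\to\infty$. Their minima therefore converge to $\min J$. Minimizing $J$ selects the straight line above $G$ that is lowest at $u=\beta$, which gives Eq.~(\ref{R3}).

As $\lambda\to+0$, we have $p\le p_\lambda\le J(1/\lambda)\to p$. The case $\lambda=0$ then follows from monotonicity in $q$.

The averages converge because subgradients of converging convex functions converge wherever the limit is differentiable. For $\lambda=\infty$, Eq.~(\ref{freeze}) gives $\Tr P_qK(B)=K_0(B)+o(N_a)$, while $\Tr P_qK(B')\ge K_0(B')$ for every $B'$. We subtract, take $N_a\to\infty$, and let $B'\to B$ from both sides.

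\head{Specific heat and critical temperature for $0<\lambda<\infty$}

Let $c_1(T)$ be the BG specific heat per site. Then $G''(u)=[c_1(1/u)-1/\lambda]/u^2$. Any temperature with $c_1>1/\lambda$ therefore lies inside a maximal interval $[T_-,T_+]$ on which $\overline G$ is linear in $u$. There the energy per site is $T/\lambda+{\rm const}$, so the specific heat has a plateau of height $1/\lambda$. Equality of the slopes and intercepts of the tangents at the two ends reads
\begin{equation}
\int_{T_-}^{T_+}\left(c_1-\frac1\lambda\right)dT=0,\qquad
\int_{T_-}^{T_+}\left(c_1-\frac1\lambda\right)\frac{dT}{T}=0,
\label{tangent}
\end{equation}
with any latent heat included in $c_1$. Outside the plateaus, $p_\lambda=p$.

Let $m(T)$ be the order parameter $T\partial p_\lambda/\partial B$ at $B=+0$, and $m_1(T)$ its BG value. The envelope $\overline G(\beta)$ is the largest average of $G(u)$ over probability distributions of $u$ with mean $\beta$. The optimal distributions are those supported on the points where the tangent at $\beta$ touches $G$. These points stay in a fixed compact set for small $B$, because the shifted $G$ differs from $\lambda^{-1}\ln u$ by a bounded amount.

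For a continuous, compact family of convex functions, the right derivative of the maximum is the largest right derivative among the maximizers \cite{Convex}. Hence $m(T)$ is the largest average of $(u/\beta)\,m_1(1/u)$ over the optimal distributions. So $m=m_1$ outside the plateaus. On a plateau with two contact points,
\begin{equation}
m(T)=\frac{(T_+-T)\,m_1(T_-)+(T-T_-)\,m_1(T_+)}{T_+-T_-}.
\label{lever}
\end{equation}
With more contact points, the right side is a lower bound.

Suppose that $m_1>0$ for $T<T_{c,1}$ and $m_1=0$ for $T\ge T_{c,1}$. It follows that the order disappears at
\begin{equation}
T_{c,q}=
\begin{cases}
T_+&\text{if $T_-<T_{c,1}<T_+$ for some plateau},\\
T_{c,1}&\text{otherwise}.
\end{cases}
\label{Tc}
\end{equation}
The first case occurs whenever $\lambda c_1(T_{c,1}-0)>1$, since no line can then touch $G$ from above at $1/T_{c,1}$.

\section{Black-body radiation}

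With $n$ boson modes, $\Xi(\beta v)$ grows at least as $v^{-n}$ for $v\to0$. For $q>1$, $X_q$ therefore diverges once $n\ge\nu$, as it does for classical systems \cite{Lutsko}. The radiation field thus has no equilibrium state for any $q>1$.

For $q<1$ we take photons in a periodic cube of side $L$, with $\hbar$ and the light velocity equal to one. The modes are $x_k=|k|/T$ with $k\in(2\pi/L)\mathbb Z^3\setminus\{0\}$. Only the product $LT\ge1$ matters, so we set $T=1$ while estimating $R$. Both $C$ and $\int y^4d\Pi$ are of order $L^3$, so $\Lambda$ can be fixed. We show that, for any $q_0\in(0,1)$,
\begin{equation}
R=O[(q^*-1)^2]\qquad\text{uniformly in $L$ and in $q_0\le q<1$}.
\label{Rsmall}
\end{equation}

The dispersion is analytic for $k\ne0$ and is not a polynomial in $k_1$. For each $n\ge1$ there is therefore a closed ball on which $\partial^nx_k/\partial k_1^n\ne0$. In this ball, the $n$th finite difference of $tx_k$ along $k_1$ has a modulus between two constant multiples of $|t|L^{-n}$. The modulus is at most $\pi$ for $|t|\le\eta_nL^n$, with some constant $\eta_n>0$.

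This difference is an integer combination of $n+1$ consecutive values of $tx_k$. One of these values must then lie at a distance at least ${\rm const}\cdot|t|L^{-n}$ from $2\pi\mathbb Z$. For large $L$ the ball contains of order $L^3$ disjoint groups of consecutive points, and their weights in $\Pi$ are bounded below. Hence
\[
D(t)\ge{\rm const}\cdot t^2L^{3-2n}\qquad\text{for }|t|\le\eta_nL^n.
\]

Using the orders $1,\dots,n$ in succession gives $D(t)\ge{\rm const}\cdot L$ on $t_0\le|t|\le\eta_nL^n$. Beyond this range we use $D\ge0$. With $\nu_0=1/(1-q_0)$, we obtain
\[
R=O[s\,(1+t_0^2)^{-\nu/2}L^{-n(\nu_0-1)}].
\]
For bounded $L$ this follows from $D\ge0$ alone. Since $s^2=O(\nu L^3)$, the choice $n(\nu_0-1)\ge15/2$ proves Eq.~(\ref{Rsmall}). The same proof applies, at fixed $T$ and $\mu$, to electrons in a three-dimensional cosine band.

The generalized Planck law is thus that of Ref.~\cite{H2} with $q$ replaced by $q^*$, up to the error (\ref{R1a}) with $R$ omitted. Summing Eq.~(\ref{exp}) over the modes gives the energy
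\begin{equation}
E_q=E_1+\frac{q^*-1}{2}\,T^2\frac{d^2E_1}{dT^2}+O[(q^*-1)^2E_1].
\end{equation}
Define the Stefan-Boltzmann coefficient by $\sigma_q/\sigma_1=E_q/E_1$. As $LT\to\infty$, uniformly in $q_0\le q<1$,
\begin{equation}
\frac{\sigma_q}{\sigma_1}-1\sim-\frac{6(1-q)}{1+(1-q)C},\qquad C\sim\frac{4\pi^2}{15}(LT)^3.
\label{SB}
\end{equation}

For $(1-q)C\ll1$ this agrees with the IA value $\sigma_q/\sigma_1=1/[(2-q)(3-2q)(4-3q)]$. At fixed $q<1$, however, $E_q-E_1\to-\frac32T$ as $L\to\infty$, independently of $q$. A cavity of $1\,{\rm cm}^3$ at $300\,$K has $C\simeq6\times10^9$. For $q=0.8$, Eq.~(\ref{SB}) then gives a relative change of about $10^{-9}$, whereas the IA gives $\sigma_q/\sigma_1=0.37$. The $q$ dependence of the high-temperature coefficient reported numerically in Ref.~\cite{Martinez2} likewise disappears for the equilibrium solution.

\section{Bose-Einstein condensation}

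\subsection{Basic equations}

An ideal Bose gas has infinitely many modes, so again only $q<1$ is admissible. Let the levels be $0=\epsilon_0<\epsilon_1\le\cdots$, with the limiting density of states $A\epsilon^r$, $r>0$. Precisely, the number ${\cal N}(\epsilon)$ of excited levels up to $\epsilon$ is assumed to satisfy
\[
{\cal N}(\epsilon)\le{\rm const}\cdot A\epsilon^{r+1},\qquad
\lim_{A\to\infty}\frac{{\cal N}(\epsilon)}{A}=\frac{\epsilon^{r+1}}{r+1}.
\]
This covers periodic boxes with $d\ge3$ and harmonic traps with $d\ge2$. We compare the numbers $N_c$ and $N_e$ of condensed and excited particles with their BG values at the same $T$ and $\mu<0$.

For the lowest level, the probability of $n_0\ge j$ is $W(jx_0)$, where
\[
W(y)=\frac{\Tr(a-y-\beta K)_+^{\nu-1}}{\Tr(a-\beta K)_+^{\nu-1}}.
\]
The function $W$ decreases from $W(0)=1$, and $\Tr P_q=1$ means $\int_0^\infty W\,dy=1$. So $N_{c,q}=\sum_{j\ge1}W(jx_0)$ lies between $1/x_0-1$ and $1/x_0$. The same is true of $N_{c,1}$, and therefore
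\begin{equation}
|N_{c,q}-N_{c,1}|\le1.
\label{Nc}
\end{equation}

The excited levels obey $\beta\epsilon_k\ge y_1={\rm const}\cdot A^{-1/(r+1)}$. For $|\xi|\le y_1/2$, the second derivative of $\ln\av{e^{\xi N_e}}_1$ is at most
\[
(1+2/y_1)\sum_{k\ge1}f(\beta\epsilon_k/2)=O(A/y_1).
\]
Jensen's inequality and Eq.~(\ref{R2}) then give
\[
\xi\,(N_{e,q}-N_{e,1})\le\ln Q+O(\xi^2A/y_1).
\]
Here $C=O(A)$, so $\ln Q=o(Ay_1)$. We take $\xi=\pm\eta y_1$, let $A\to\infty$, and then let $\eta\to0$. Uniformly in $\mu<0$, this yields
\begin{equation}
N_{e,q}-N_{e,1}=o(A).
\label{Ne}
\end{equation}

\subsection{Critical temperature}

By Eqs.~(\ref{Nc}) and (\ref{Ne}), any sequence of chemical potentials gives the same limits of $N/A$ and $N_c/A$ as in the BG gas. For every $0<q<1$, therefore,
\begin{equation}
T_{c,q}=T_{c,1}=\left[\frac{N}{A\,\Gamma(r+1)\zeta(r+1)}\right]^{\frac1{r+1}},
\end{equation}
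and $N_c/N=1-(T/T_{c,1})^{r+1}$ below this temperature. In comparison, the IA for $r=2$ gives $T_{c,q}/T_{c,1}=[(2-q)(3-2q)]^{1/3}$, which is $1.19$ at $q=0.8$.

\section{BCS superconductivity}

\subsection{Model Hamiltonian}

We take a band with $N_a$ wave vectors and
\begin{equation}
H=\sum_k\epsilon_k(n_{k\uparrow}+n_{-k\downarrow})-V_0\hat O,\qquad
\hat O=\frac1{N_a}\sum_{kk'}b_{k'}^\dagger b_k,
\end{equation}
where $b_k^\dagger$ creates a Cooper pair and the double sum is restricted to the Debye shell. The BG limit $p$ exists and equals the value given by the BCS mean-field theory \cite{Bogoliubov}. The gap is given by $\Delta^2=V_0^2\lim\av{\hat O}/N_a$. Result 3 applies, with a change of $V_0$ as the source $B$, so no decoupling is needed for $q\ne1$.

\subsection{Order parameter and specific heat}

For every $0<q<1$, the gap, the bulk energy and its temperature derivative are those of the BCS theory. In particular, at weak coupling,
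\begin{equation}
T_{c,q}=T_{c,1},\qquad\frac{2\Delta_0}{T_{c,q}}=3.53,\qquad\frac{\Delta C}{C_n}=1.43,
\end{equation}
where $\Delta_0$ is the ground-state gap and $\Delta C/C_n$ is the relative jump of the specific heat. The IA instead gives $T_{c,q}/T_{c,1}\simeq1+(q-1)/2$. For fixed $q>1$, we have $\Delta(T)=\Delta_0$ at every finite $T$, and there is no transition.

Reference \cite{H2} assigned values of $q$ from $0.76$ to $1.05$ to elemental superconductors from their observed gap ratios. These assignments therefore cannot be based on the EA for a bulk sample.

A finite shift occurs for $q-1=\lambda/N_a$. When $T_{c,1}$ lies inside a plateau with two contact points, Eq.~(\ref{lever}) gives
\begin{equation}
\Delta^2(T)=\Delta_1^2(T_-)\,\frac{T_+-T}{T_+-T_-}\qquad\text{for }T_-\le T\le T_+,
\end{equation}
where $\Delta_1$ is the BCS gap and $T_\pm$ satisfy Eq.~(\ref{tangent}).

\section{Itinerant-electron ferromagnets}

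Consider the Hubbard model with finite-range hopping,
\begin{equation}
H=\sum_{ij\sigma}t_{ij}a_{i\sigma}^\dagger a_{j\sigma}
+U\sum_in_{i\uparrow}n_{i\downarrow}-B\sum_i(n_{i\uparrow}-n_{i\downarrow}).
\end{equation}
Its BG limit exists, as for any translation-invariant finite-range interaction. The Hartree-Fock version used in Ref.~\cite{H2} corresponds to replacing the interaction by $UN_\uparrow N_\downarrow/N_a$. Then $\Xi$ is a sum of $(N_a+1)^2$ terms labeled by $N_\uparrow$ and $N_\downarrow$, and its largest term gives $p$ and the Hartree-Fock equations. Result 3 applies to both models.

Suppose that the model is ferromagnetic in the ground state and, for $q=1$, up to a Curie temperature $T_{C,1}$. Then the spontaneous moment per site is
\begin{equation}
m(T)=
\begin{cases}
m_1(T)&\text{for }0<q<1,\\
m_1(0)&\text{for fixed }q>1.
\end{cases}
\end{equation}
For $q<1$ the whole function of $T$, $\mu$ and $B$ in Eq.~(\ref{R3}) is unchanged. The bulk specific heat and susceptibility, which are its derivatives, are therefore independent of $q$, at fixed $\mu$ or at fixed electron density.

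For $q-1=\lambda/N_a$ and fixed $\mu$, the moment and the Curie temperature follow from Eqs.~(\ref{lever}) and (\ref{Tc}). In all these cases
\begin{equation}
T_{C,q}\ge T_{C,1}.
\end{equation}
Both the IA, with $T_{C,q}/T_{C,1}\simeq1-(q-1)/2$, and the FA predict a decrease for $q>1$ \cite{H2}. The exact bulk theory never gives one.

\section{Discussion}

Table 1 collects the bulk results. The source of the differences is seen in Eq.~(\ref{exp}). To leading order, the IA differs from the EA by $(q^*-q)\varphi(x)$, where
\[
q^*-q=\frac{(q-1)^2C}{1-(q-1)C}.
\]
This is of second order in $q-1$, so the first-order agreement found in Ref.~\cite{H1} is correct. Its coefficient, however, is proportional to the size. For $q<1$ and $C\gg\nu$ it cancels the first-order term.

\begin{table}[ht]
\centering
\caption{Bulk quantities at fixed $q$, relative to their values at $q=1$.}
\medskip
\renewcommand{\arraystretch}{1.4}
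\small
\begin{tabular}{|l|c|c|c|}\hline
quantity&IA \cite{H2}&EA, $q<1$&EA, $q>1$\\ \hline\hline
$\sigma_q$&$[(2-q)(3-2q)(4-3q)]^{-1}$&1&no state\\ \hline
$T_c$ (BEC, $r=2$)&$[(2-q)(3-2q)]^{1/3}$&1&no state\\ \hline
$T_c$ (BCS)&$1+(q-1)/2+\cdots$&1&$\infty$\\ \hline
$T_C$ (ferromagnet)&$1-(q-1)/2+\cdots$&1&$\infty$\\ \hline
\end{tabular}
\end{table}

Equation (\ref{qstar}) also accounts for the earlier successes of the IA. In a finite fermion system, $C$ vanishes at both low and high temperatures, so $q^*\to q$ in both limits. Moreover, the numerical test for electrons in Ref.~\cite{H1} used a density of states normalized to a single level, for which $C<1/2$.

Our analysis has the following limits. The constants in Result 1 have not been evaluated, and its bound for $q>1$ requires $(q-1)\sup_TC<1$. We have not shown that $R$ is small for commensurate spectra, such as that of an isotropic trap; Results 2 and 3 and Sec.~4 do not need this. Metastable solutions for $q<1$ are not covered. Finally, all results concern the Tsallis entropy of the whole system, which is the starting point of Refs.~\cite{H1,H2}. They do not restrict the use of the IA or FA as phenomenological models, for example of externally driven temperature fluctuations.

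\section{Conclusion}

Replacing $q$ by the index $q^*$ of Eq.~(\ref{qstar}) keeps the closed form of the IA and gives it an error bound that is uniform in the system size. For interacting systems, the exact thermodynamic limit follows from the BG free energy and the single parameter $\lambda=\lim N_a(q-1)$.

For $q<1$, the bulk Stefan-Boltzmann constant and the critical temperatures of BEC, superconductivity and ferromagnetism take their BG values. For fixed $q>1$, the Bose systems have no equilibrium state, and the fermion systems keep their ground-state order. A finite shift of the transition occurs only when $q-1$ is positive and of order $1/N_a$. The shift is then upward, and is given by the double-tangent construction of Eqs.~(\ref{tangent}) and (\ref{Tc}).

\end{document}
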